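\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1:}\ }

\begin{document}
\begin{center}
\textbf{\textsf{A characterisation of the zero sets of real analytic Beltrami fields}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
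\end{center}

{\small\noindent\textbf{Abstract:} We determine which subsets of an oriented real analytic $3$-manifold, closed or open, are zero sets of real analytic Beltrami fields. They are exactly the real analytic subsets of dimension at most one. Each of these is the full zero set of an eigenfield of curl, with eigenvalue $+1$, for some real analytic metric. Topologically, the zero sets are exactly the tame graphs all of whose valences are even. Locally the metric can be prescribed: for every real analytic metric and every constant proportionality factor, every germ of a real analytic curve, however singular, is the zero set of a Beltrami field. We also show, without any analyticity assumption, that near a zero of order $n$ the zero set of a Beltrami field lies in at most $n^2$ rectifiable arcs.}

\section{Introduction}
A Beltrami field on an oriented Riemannian $3$-manifold is a divergence-free vector field $X$ with $\curl X=\lambda X$ for some function $\lambda$. These fields describe force-free magnetic equilibria and form a distinguished class of steady Euler flows \cite{AK}. Their field lines can be knotted in arbitrary ways \cite{EP1}, and if neither $X$ nor $\lambda$ vanishes they can be studied by means of contact topology \cite{CH,EG}. The present paper is about the set on which $X$ vanishes.

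Gerner \cite{G} proved that the zero set of a real analytic Beltrami field has dimension at most one, and that it consists of isolated points and a locally finite family of analytic curves whose closures are embedded $1$-manifolds with $C^1$-endpoints or tame knots. He also realised the torus knots as zero sets, for suitable metrics on a toroidal annulus. His theorem gives necessary conditions and does not say which sets actually occur. For smooth solutions of first order elliptic systems, B\"ar \cite{B1,B2} showed that the zero set is countably rectifiable of codimension two and has locally finite measure. In the direction of existence, Cardona and Kepplinger \cite[Corollary 6.8]{CK} recently prescribed finitely many transverse zeros of a curl eigenfield on a closed manifold, for some smooth metric. Foster, Greilhuber, Jiang and Wang \cite[Example 1.11]{FGJW} observed, by a dimension count, that a curve parametrised by trigonometric polynomials is contained in the critical set of a non-constant harmonic polynomial.

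We replace the structure theorem of \cite{G} by a necessary and sufficient condition. The set is prescribed exactly, and not only up to isotopy. It may be non-compact, non-algebraic and arbitrarily singular, and the manifold is arbitrary. The main difficulty lies at the singular points, where there is no Cauchy problem to solve. There we show that the restriction of local solutions to a curve germ has a range of finite codimension. For this we use progressing waves, a classical tool for the Cauchy problem \cite{Lu,Ha}. The local solutions are joined along the curve by sheaf cohomology. As in \cite{CK}, we then extend by the $h$-principle for contact structures \cite{El,BEM} and recover a metric from the resulting $1$-form, an idea which goes back to \cite{CH,EG}. Our second result removes the analyticity assumption from the description of the zero set by locally finitely many curves.

\section{Main results}
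\textbf{Conventions:} $M$ denotes a connected, oriented, Hausdorff, second countable, real analytic $3$-manifold without boundary. Analytic means real analytic. If a smooth metric $g$ is given and $\alpha=g(X,\cdot)$, then $\curl X$ is the vector field dual to $\star d\alpha$, and $\dv X=\star d\star\alpha$. A \textit{Beltrami field} is a smooth vector field $X\not\equiv0$ with $\dv X=0$ and $\curl X=\lambda X$ for a smooth function $\lambda$. We write $Z(X)$ for its zero set.

\begin{defn}[Analytic curves, branches]
An \textit{analytic curve} is a closed set $K\subset M$ of dimension at most one which is locally the common zero set of finitely many analytic functions. It may be empty and may have isolated points. A \textit{branch} at $p$ is the image of an analytic germ $\gamma:(\R,0)\to(M,p)$ whose holomorphic extension is injective.
\end{defn}
\noindent\textit{Remark:} We use the following standard facts \cite{Lo2,BM}, \cite[\S3]{Mi}. The singular and the isolated points of $K$ form a closed discrete set. The germ of $K$ at a non-isolated point is a finite union of branches, each consisting of two half-branches. The complexifications of two distinct branches meet only at $p$.

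\begin{defn}[Tame graphs]
A \textit{tame graph} is the underlying set of a subcomplex of dimension at most one of a locally finite triangulation of $M$. It is \textit{even} if every vertex has even valence, zero included.
\end{defn}

\begin{thm}[Main theorem, Characterisation of zero sets]\label{T1}\leavevmode
\begin{enumerate}
\item[(A)] For a subset $K\subset M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is the zero set of an analytic Beltrami field for some smooth metric.
\item[(ii)] $K$ is an analytic curve.
\item[(iii)] There are an analytic metric $g$ and an analytic vector field $X\not\equiv 0$ on $M$ with $\curl_gX=X$ and $Z(X)=K$.
\end{enumerate}
\item[(B)] Let $g$ be any analytic metric near $p\in M$ and let $\lambda\in\R$. The germ at $p$ of a set containing $p$ is the zero set of a germ $X\not\equiv0$ with $\curl_gX=\lambda X$, $\dv_gX=0$ if and only if it is the germ of an analytic curve.
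\end{enumerate}
\end{thm}
We record two consequences. The second one is the case $\lambda=0$ of part (B).

\begin{cor}\label{C1}
A set $G\subset M$ is mapped by some homeomorphism of $M$ onto the zero set of an analytic Beltrami field, for some metric, if and only if $G$ is an even tame graph. In particular, every tame link in every $M$, with finitely or infinitely many components, occurs.
\end{cor}
\begin{cor}
For every analytic metric near $p$, every germ of an analytic curve through $p$ is the critical set of a germ of a harmonic function.
\end{cor}
In (iii) the metric cannot be given in advance, because for a generic metric on a closed manifold all curl eigenfields with non-zero eigenvalue have isolated zeros \cite{EP2}. We do not determine the global zero sets that belong to one given metric.

The second part of our results concerns fields which are merely smooth.
\begin{thm}\label{T2}
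Let $X$ be a Beltrami field for a smooth metric on $M$. Every zero $p$ of $X$ has some finite order $n$, and there are coordinates $(s,t)\in\C\times\R$ centred at $p$ in which, near $p$,
\[
Z(X)\subset\{s^d+a_1(t)s^{d-1}+\dots+a_d(t)=0\}=\bigcup_{j=1}^d\{s=s_j(t)\}.
\]
Here $d\le n^2$, the $a_j$ are smooth and the $s_j$ are absolutely continuous. In particular $Z(X)$ is contained in a locally finite union of rectifiable arcs.
\end{thm}
Example \ref{E1} shows that $Z(X)$ can be any closed subset of a line, so that in the smooth case one can only expect containment in arcs. We do not claim a converse to Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}
The implication (iii)$\Rightarrow$(i) is trivial. The implication (i)$\Rightarrow$(ii) and the necessity in (B) follow from the dimension bound of \cite{G}, or from Theorem \ref{T2}; in (B) the field is analytic by elliptic regularity. It remains to construct the fields. Besides the curve selection lemma and the {\L}ojasiewicz inequality \cite{Lo2,BM} we use three known results.
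\begin{itemize}
\item \textit{Theorem B} \cite{Ca,Gr}. Coherent sheaves on an analytic manifold have vanishing $H^1$. Hence a surjection of coherent sheaves is surjective on global sections.
\item \textit{Whitney approximation} \cite{Gr}, \cite[Chapter 2]{Hi}. Analytic tensor fields are dense among smooth ones in the strong $C^1$ topology. In particular analytic metrics exist.
\item \textit{The $h$-principle} \cite{El}, \cite[Theorem 1.1]{BEM}. An almost contact structure which is a contact structure near a closed set is homotopic, relative to that set, to a contact structure.
\end{itemize}

The first four lemmas are local. In them $g$ is an analytic metric near $0\in\R^3$ with $g_{ij}(0)=\delta_{ij}$, and $\lambda\in\R$ is fixed. A \textit{solution} is an analytic germ at $0$ with $\curl X=\lambda X$ and $\dv X=0$. All data are extended holomorphically. We allow complex solutions as a tool; their real parts are real solutions. Let $e_1,e_2,e_3$ be the coordinate vectors, let $\Delta_\epsilon=\{\sigma\in\C:|\sigma|<\epsilon\}$, and put
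\[
\zeta(w)=(1-w^2,\ i(1+w^2),\ 2w),\qquad (If)(\sigma)=\int_0^\sigma f,\qquad I^{-k}f=f^{(k)}\quad(k\geq0).
\]
Note that $\zeta\cdot\zeta=0$, where the dot is the complex bilinear product.

\begin{lem}\label{L1}
On a neighbourhood of $0$ in $\C^3\times\C$ there are a holomorphic function $\phi(y,w)$ and holomorphic vector fields $b_k(y,w)$, $k\ge-2$, with
\[
\phi(0,w)=0,\quad d_y\phi(0,w)=\zeta(w),\quad b_{-2}=c\,\nabla\phi,\quad c(0,0)\neq0,\quad |b_k|\le C^{k+3}(k+2)!,
\]
such that for small $\epsilon$ and every holomorphic $f$ on $\Delta_\epsilon$ the series
\begin{equation}\label{wave}
X_f(y,w)=\sum_{k\ge-2}b_k(y,w)\,(I^kf)(\phi(y,w))
\end{equation}
converges where $|\phi|<\epsilon$ and is a solution for each fixed small $w$.
\end{lem}
\pf{Lemma \ref{L1}} The Cauchy--Kovalevskaya theorem gives $\phi$ with $g(\nabla\phi,\nabla\phi)=0$, with $\phi=\zeta_2(w)y_2+\zeta_3(w)y_3$ on $\{y_1=0\}$, and with $d_y\phi(0,w)=\zeta(w)$. The operator $P=\curl\curl-\nabla\dv-\lambda^2$ has principal part $-g^{ij}\partial_i\partial_j$. Thus for a vector field $a$
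\[
P\big(a\,f(\phi)\big)=(Pa)f(\phi)+(La)f'(\phi),
\]
where $L$ is differentiation along $-2\nabla\phi$ plus a matrix. Since $\nabla\phi$ is transverse to $\{y_1=0\}$, we can solve $La_0=0$ and $La_k=-Pa_{k-1}$, with $a_0=e_1$ and $a_k=0$ for $k\geq1$ on that plane.

To estimate $a_k$, change coordinates and frame so that $L=\partial_1$. Let $\Theta(z)=(\rho-z)^{-1}$ with $z=y_1+y_2+y_3+w$ and $\rho$ small. If the Taylor series of $a$ is majorised by $\Theta^{(k)}$, then that of $Pa$ is majorised by $C\Theta^{(k+2)}$ and that of $\int_0^{y_1}Pa$ by $C\Theta^{(k+1)}$, with $C$ independent of $k$. Hence $|a_k|\le C^{k+1}k!$ on a fixed neighbourhood.

Since $|I^kf(\sigma)|\le\frac{|\sigma|^k}{k!}\max_{|\sigma'|\le|\sigma|}|f|$, the series $V=\sum_{k\ge0}a_k(I^kf)(\phi)$ converges where $|\phi|<\epsilon$, and $PV=0$. Taking the curl gives $(\curl^2-\lambda^2)\curl V=0$. So $X_f=\curl(\curl+\lambda)V$ is a solution. It has the form \eqref{wave}, with $b_{-2}=\nabla\phi\times(\nabla\phi\times a_0)=g(\nabla\phi,a_0)\nabla\phi$. The bound on $b_k$ follows from Cauchy's estimates. $\square$

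\medskip
The next lemma is the key step.
\begin{lem}\label{L2}
Let $\gamma_1,\dots,\gamma_r$ parametrise distinct branches at $0$, none of them tangent to $e_3$, and put
\[
RX=\big(X\circ\gamma_j,\ (\partial_3X^3)\circ\gamma_j\big)_{1\le j\le r}.
\]
For every $N$, those polynomial tuples in $\R[\tau]^{4r}$ which equal $RX$ for a real solution $X=O(|y|^N)$ form a subspace of finite codimension.
\end{lem}
\pf{Lemma \ref{L2}} \textit{Step 1: Reduction to one variable.} Put $s=\phi(\cdot,0)$, so that $ds(0)=(1,i,0)$. After a holomorphic change of parameter we have
\[
s(\gamma_j(\tau))=\tau^{d_j},\qquad \gamma_j(\tau)=\tau^{d_j}(t_j+O(\tau)),\qquad \zeta(0)\cdot t_j=1,
\]
where $t_j$ is a complex multiple of a real vector. We write a germ on the $j$-th branch as $\sum_{l<d_j}\tau^lF_l(\tau^{d_j})$. This identifies the target of $R$ with $\C\{\sigma\}^n$, where $n=4\sum_jd_j$. The coefficient $X_{f,m}$ of $w^m$ in $X_f$ is a solution, and by Taylor's formula
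\begin{equation}\label{Am}
RX_{f,m}=A_mf,\qquad A_m=\sum_{k\ge-m-3}c_{m,k}(\sigma)I^k .
\end{equation}
The columns $c_{m,k}$ are holomorphic on a fixed disc, and $\sum_{k\ge0}\sup|c_{m,k}|\,\epsilon^k/k!<\infty$ for small $\epsilon$.

Let $\Bbbk$ be the field of meromorphic germs in $\sigma$, and let $\mathcal E=\Bbbk((\partial^{-1}))$ be the skew field of formal pseudodifferential operators. Replacing $I$ by $\partial^{-1}$, we regard $A_m$ as an element of $\mathcal E^n$.

\textit{Step 2: The $A_m$ span $\mathcal E^n$ as a right vector space over $\mathcal E$.} Suppose not. Then a non-zero row $\Lambda$ with entries in $\mathcal E$ satisfies $\Lambda A_m=0$ for all $m$. Let $\K$ be obtained from $\Bbbk$ by adjoining the roots $\sigma^{1/d_j}$. Let $y_\nu(\sigma)$ run through the points $\gamma_j(\omega\sigma^{1/d_j})$ with $\omega^{d_j}=1$; they are pairwise distinct. Let $A_{\nu,m}$ be the operator $f\mapsto(X_{f,m},\partial_3X^3_{f,m})(y_\nu(\sigma))$. These operators arise from $A_m$ by left multiplication with invertible Vandermonde matrices over $\K$. So there are rows $\Lambda_\nu\in\K((\partial^{-1}))^4$, not all zero, with
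\begin{equation}\label{rel}
\sum_\nu\Lambda_\nu A_{\nu,m}=0\quad\text{for all }m.
\end{equation}

Pseudodifferential operators act on $\K((\xi^{-1}))e^{\xi\sigma}$, with $\partial^ke^{\xi\sigma}=\xi^ke^{\xi\sigma}$. We extend this action coefficientwise to power series in $w$. Put
\[
\phi_\nu=\phi(y_\nu(\sigma),w)\in\sigma+w\K[[w]],\qquad \mathcal R=\K[[w]]((\xi^{-1})).
\]
Then $\mathcal R$ is a subring of $\K((\xi^{-1}))[[w]]$. Let $\eta_i$ and $\eta^i$ be the components of $d_y\phi$ and $\nabla\phi$ at $(y_\nu(\sigma),w)$. By \eqref{wave},
\[
\sum_mw^mA_{\nu,m}e^{\xi\sigma}=e^{\xi\phi_\nu}B_\nu ,
\]
where the four entries of $B_\nu\in\mathcal R^4$ have the leading terms $c\eta^i\xi^2$, $i=1,2,3$, and $c\eta_3\eta^3\xi^3$.

On expressions $e^{\xi\phi_\nu}G$ with $G\in\mathcal R$, the operator $\partial$ acts by $G\mapsto(\partial+\xi\phi_\nu')G$, where the prime denotes $\partial_\sigma$. This map is invertible on $\mathcal R$, because $\phi_\nu'=1+O(w)$ is a unit. Therefore an operator with leading term $\ell\partial^q$ preserves such expressions and multiplies the leading term of $G$ by $\ell(\xi\phi_\nu')^q$. Thus \eqref{rel} becomes
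\begin{equation}\label{rel2}
\sum_\nu G_\nu\,e^{\xi(\phi_\nu-\sigma)}=0,\qquad G_\nu\in\mathcal R .
\end{equation}

We claim that $G_\nu\ne0$ whenever $\Lambda_\nu\neq0$. Let $q$ be the least integer such that the first three entries of $\Lambda_\nu$ have order at most $q$ and the fourth has order at most $q-1$. Let $\ell_1,\dots,\ell_4\in\K$ be their coefficients of these orders; they are not all zero. The coefficient of $\xi^{q+2}$ in $G_\nu$ is
\[
c\,(\phi_\nu')^{q-1}\Big(\sum_{i=1}^3\ell_i\,\phi_\nu'\eta^i+\ell_4\,\eta_3\eta^3\Big).
\]
The four series $\phi_\nu'\eta^i$ and $\eta_3\eta^3$ have no poles in $\sigma$, and at $\sigma=0$ they reduce to the polynomials $(\zeta\cdot t_j)\zeta_i$ and $4w^2$. Since $t_j$ is a multiple of a real vector which is not parallel to $e_3$, the polynomial $\zeta\cdot t_j$ has degree two and a non-zero constant term. It does not divide $w^2$, so the four polynomials are linearly independent over $\C$. Hence the four series are linearly independent over $\K$, and the claim follows.

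So \eqref{rel2} is a non-trivial relation. We exclude it by the usual argument for the independence of exponentials. The map $y\mapsto(\phi,\partial_w\phi,\partial_w^2\phi)(y,0)$ is locally biholomorphic, since $\zeta(0),\zeta'(0),\zeta''(0)$ are independent. Therefore $\partial_w(\phi_\nu-\phi_\mu)\ne0$ for $\nu\ne\mu$. Take a non-trivial relation of the form \eqref{rel2} with the fewest terms. It has at least two, say with indices $\mu$ and $\nu$. Differentiate it in $w$ and eliminate the $\mu$-th term. This gives a shorter relation whose $\nu$-th coefficient is
\[
\xi\,\partial_w(\phi_\nu-\phi_\mu)\,G_\mu G_\nu+G_\mu\partial_wG_\nu-G_\nu\partial_wG_\mu .
\]
The first summand has higher degree in $\xi$ than the others, so this coefficient is not zero. The contradiction completes Step 2.

\textit{Step 3: A parametrix.} Choose $n$ of the columns $A_m$ which form an invertible matrix $A=\sum_kc_k\partial^{-k}$ over $\mathcal E$. Truncating $A^{-1}$ gives a finite sum $B=\sum_{l\ge-l_0}\partial^{-l}\beta_l$, with $l_0\ge0$ and $\beta_l\in\Bbbk^{n\times n}$, such that $AB-1$ has negative order. Choose $N_0$ so that all $\sigma^{N_0}\beta_l$ are holomorphic and vanish to order $l_0$ at $0$.

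Fix a small $\epsilon$ and let $\mathcal A$ be the Banach space of continuous functions on $\overline{\Delta}_\epsilon$ which are holomorphic in $\Delta_\epsilon$. For $F\in\mathcal A^n$ put $f=\sum_lI^l(\sigma^{N_0}\beta_lF)$, which is holomorphic in $\Delta_\epsilon$. The rule $I^kI^l=I^{k+l}$ holds for $l\geq-l_0$ on functions that vanish to order $l_0$. Hence, with $A$ acting as in \eqref{Am},
\[
Af=\sum_{k,l}c_k\,I^{k+l}(\sigma^{N_0}\beta_lF).
\]
The terms with $k+l\le0$ make up the differential part of the formal product $AB\sigma^{N_0}$, so their sum is $\sigma^{N_0}F$. The other terms form a norm convergent series of compact operators on $\mathcal A^n$, because $I$ is compact and $\|I^k\|\le\epsilon^k/k!$. Thus $F\mapsto Af$ is a Fredholm operator on $\mathcal A^n$. By \eqref{Am}, each element of its range equals $RX$ for a complex solution $X$.

For small $\epsilon$, all polynomial tuples in the original parameters belong to $\mathcal A^n$. So a subspace of finite codimension of $\R[\tau]^{4r}$ is attained by complex solutions, and hence by their real parts. Finally, $X=O(|y|^N)$ amounts to finitely many further linear conditions. $\square$

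\medskip
From now on solutions are real. A subspace of finite codimension meets every infinite-dimensional subspace non-trivially, and we are free to rotate the coordinates. So for any distinct branches $\gamma_1,\dots,\gamma_r$, any $j$ and any $N$, Lemma \ref{L2} provides the following.
\begin{itemize}
\item[(a)] For each $e\in\R^3$, a solution $v=O(|y|^N)$ which vanishes on $\gamma_l$ for $l\neq j$ and satisfies $v\circ\gamma_j=fe$, with $f$ a non-zero polynomial. We may require $f$ to be even, or to be odd.
\item[(b)] A solution which vanishes on all the branches and whose derivative does not vanish identically along $\gamma_j$.
\end{itemize}
Let $K\ni0$ be the germ of an analytic curve. We call an analytic vector field $X$ \textit{admissible} for $K$ if $Z(X)=K$ and, at each point of $K\setminus\{0\}$, the endomorphism $\nabla X$ is self-adjoint, trace-free and non-zero. It then annihilates the tangent of $K$ and has eigenvalues $\pm\mu\neq0$ on the normal plane. An admissible solution is called a \textit{model} for $K$. At any zero of a solution, $\nabla X$ is automatically self-adjoint and trace-free.

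\begin{lem}\label{L3}
Every germ $K\ni 0$ of an analytic curve has a model. In particular, part (B) of Theorem \ref{T1} holds.
\end{lem}
\pf{Lemma \ref{L3}} Consider the module over the ring of analytic germs which is generated by the solutions vanishing on $K$. The ring is Noetherian, so finitely many such solutions $X_1,\dots,X_m$ generate it. We include among them one solution as in (b) for each branch of $K$.

Let $W$ be the analytic set on which $X_1,\dots,X_m$ do not span $\R^3$. Suppose that $W\setminus K$ accumulates at $0$. By curve selection there is a branch $\gamma$ with one half in $W\setminus K$. Apply (a) to $\gamma$ and the branches of $K$, with $N=1$ and $e=e_1,e_2,e_3$. We obtain three solutions which vanish on $K$ and are linearly independent along $\gamma\setminus\{0\}$ near $0$. But they are combinations of the $X_i$ with analytic coefficients, a contradiction.

So the $X_i$ span $\R^3$ on $U\setminus K$, for some neighbourhood $U$ of $0$. By Sard's theorem, for almost every $c\in\R^m$ the zeros of $X=\sum c_iX_i$ in $U\setminus K$ are non-degenerate. They form a discrete semianalytic set, which cannot accumulate at $0$ by curve selection. Also, for almost every $c$, $\nabla X$ does not vanish identically along any branch of $K$. By analyticity it is then non-zero on $K\setminus\{0\}$ near $0$. $\square$

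\medskip
On closed manifolds we have to control an index. Let $X$ be admissible for $K$ and let $S$ be a small sphere about $0$. Denote by $T$ the tangent of $K$ pointing away from $0$. Let $\theta$ be a smooth vector field with $g(\theta,T)\neq0$ on $K\cap S$. The image of $\nabla X$ is $T^\perp$, so $X+\epsilon\theta$ has no zero on $S$ for small $\epsilon>0$. We define
\begin{equation}\label{index}
\iota(X)=\deg\big((X+\epsilon\theta)|_S\big)+\frac12\sum_{K\cap S}\sign g(\theta,T).
\end{equation}
Suppose that, between two such spheres, $g(\theta,T)$ passes transversally from positive to negative values along one half-branch. Then $X+\epsilon\theta$ has one zero nearby, of index $(-1)(-1)=1$. So the degree rises by one, while the second term of \eqref{index} drops by one. The opposite passage has the opposite effect. It follows that $\iota(X)$ depends neither on $\theta$ nor on $S$. It is an integer, because $K\cap S$ has an even number of points. It is constant along continuous families of fields that are admissible on a common neighbourhood. Replacing $\theta$ by $-\theta$ shows that $\iota(-X)=-\iota(X)$.

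\begin{lem}\label{L4}
The germ $\{0\}$ has a model of index $0$. Every germ $K\ni0$ of an analytic curve has two models whose indices differ by one.
\end{lem}
\pf{Lemma \ref{L4}} For $f=\sigma^4$, the lowest order term of $X_f(\cdot,w)$ is the Euclidean gradient of $4c(0,w)(\zeta(w)\cdot y)^3$. The cubics $(\zeta(w)\cdot y)^3$ with $w$ small span the harmonic cubics. So there is a real solution whose lowest order term is the gradient of $2y_3^3-3y_3(y_1^2+y_2^2)$. This gradient vanishes only at $0$ and is an even map, hence has degree zero. This proves the first statement.

For the second, take a line $\gamma(\tau)=\tau e$ which is not a branch of $K$. Let $X_0$ be a model for $K'=K\cup\gamma$. The subanalytic function $|X_0|/\dist(\cdot,K')$ is locally bounded below by positive constants away from $0$. Hence, by the {\L}ojasiewicz inequality,
\begin{equation}\label{loj}
|X_0(y)|\ge c|y|^k\dist(y,K')
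\end{equation}
near $0$, for some $c>0$ and some integer $k\ge0$. Put $N=2k+2$. By (a), choose a solution $v=O(|y|^N)$ which vanishes on $K$ and has $v\circ\gamma=fe$ with $f\not\equiv0$. We claim that the fields $X_\kappa=X_0+\kappa v$, $0<\kappa\le1$, are models for $K$ on a common neighbourhood of $0$.

On $K\setminus\{0\}$ we have $|\nabla X_0|\ge c|y|^k$ by \eqref{loj}, so $\nabla X_\kappa\ne0$ there. Now let $y\neq0$ be a small zero of $X_\kappa$. Let $z$ be a nearest point of $K'$ and $d=|y-z|\le|y|$. Since $|v(y)-v(z)|\le C|y|^{N-1}d$, inequality \eqref{loj} gives
\[
d\le C\kappa|y|^{-k}|v(z)|.
\]
If $z\in K$, then $d=0$ and $y\in K$. Otherwise $z\in\gamma\setminus\{0\}$, and $v(z)$ is a non-zero multiple of $e$. The image of $\nabla X_0(z)$ is orthogonal to $e$, so $g_z(e,X_0(y))=O(d^2)$. Pairing the equation $X_\kappa(y)=0$ with $e$ yields
\[
\kappa|v(z)|\le C\big(d^2+\kappa|y|^{N-1}d\big)\le C\kappa|v(z)|\big(|y|^{N-2k}+|y|^{N-1-k}\big).
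\]
This is impossible for small $y$, and the claim follows.

In \eqref{index} choose $\theta$ to vanish near $\gamma\cap S$. For small $\epsilon$, the fields $X_\kappa+\epsilon\theta$ with $0<\kappa\le1$ have no zeros on $S$. Comparing $\kappa=1$ with $\kappa=\epsilon$, and computing $\iota(X_0)$ with the field $\theta+v$, we get
\[
\iota(X_1)=\iota(X_0)-\frac12\sum_{\gamma\cap S}\sign g(v,T).
\]
The sum is $0$ if $f$ is even and $\pm2$ if $f$ is odd. Both cases are available by (a). $\square$

\medskip
We now prove (ii)$\Rightarrow$(iii). Fix an analytic curve $K\subset M$ and an analytic metric $g_1$ on $M$. Norms, $\star$, $\nabla$ and $\curl$ refer to $g_1$, which we also use to identify $1$-forms with vector fields. We take $\lambda=1$, so that solutions are the $1$-forms annihilated by
\[
D\alpha=d\alpha-\star\alpha .
\]
Choose a closed discrete set $\Sigma\subset K$ of \textit{vertices} which contains all singular and isolated points and meets every component of $K$. The components of $K\setminus\Sigma$ are called \textit{edges}. Each edge is an arc with a vertex in its closure. For $p\in\Sigma$ choose a model $\alpha_p$ for the germ of $K$ at $p$, defined on a ball $U_p$. We take these balls small, disjoint and locally finite.

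If $M$ is closed, we arrange in addition that
\begin{equation}\label{sum}
\sum_{p\in\Sigma}\iota(\alpha_p)=0 .
\end{equation}
If $K$ is finite, we use models of index zero. Otherwise there is an edge. It has uncountably many points, so by Lemma \ref{L4} there is an integer $a$ such that infinitely many of them carry models of both indices $a$ and $a+1$. They also carry models of indices $-a$ and $-a-1$. By adding two such points to $\Sigma$ we can therefore raise or lower the sum by one, and finitely many such steps give \eqref{sum}.

Let $\mathcal O$ and $\Omega^k$ be the sheaves of analytic functions and $k$-forms, and let $\fm$ be the ideal sheaf of $\Sigma$. Define an ideal sheaf $\cI$ as follows. On $U_p$ it is generated by the coefficients of $\alpha_p$, and on $M\setminus\Sigma$ it is the ideal sheaf of the submanifold $K\setminus\Sigma$. These definitions agree on the overlaps, since $\nabla\alpha_p$ has rank two along the edges. So $\cI$ is coherent, and its zero set is $K$.

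\begin{lem}\label{L5}
There is an analytic $1$-form $\alpha_1$ on $M$ such that
\begin{itemize}
\item the coefficients of $\alpha_1$ generate $\cI$ at every point of $K$,
\item $D\alpha_1\in\cI^2\Omega^2$,
\item $\alpha_1-\alpha_p\in\fm\cI\Omega^1$ near each $p\in\Sigma$.
\end{itemize}
\end{lem}
\pf{Lemma \ref{L5}} The map $(h,\beta)\mapsto d\beta-\star dh$ from $\cI^2\oplus\cI^2\Omega^1$ to $\Omega^2/\cI^2\Omega^2$ is $\mathcal O$-linear. Its kernel $\cS$ is therefore coherent, and so is $\cS'=\fm^2\cS$, which equals $\cS$ off $\Sigma$. For a section $u=(h,\beta)$ of $\cS'$ put $\delta u=dh+\beta$. Then
\begin{equation}\label{delta}
\delta u\in\fm\cI\Omega^1,\qquad D\delta u=(d\beta-\star dh)-\star\beta\in\cI^2\Omega^2 .
\end{equation}

Along the edges in $U_p$ both $\alpha_p$ and $d\alpha_p$ vanish. So locally on $U_p\setminus\{p\}$ there is $h\in\cI^2$ with $\alpha_p-dh\in\cI^2\Omega^1$, and $h$ is unique modulo $\cI^3$. By Theorem B such a function $h_p$ exists on all of $U_p\setminus\{p\}$. Since $D\alpha_p=0$, the pair $u_p=(h_p,\alpha_p-dh_p)$ is a section of $\cS'$ there, and $\delta u_p=\alpha_p$.

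As $H^1(M,\cS')=0$, we can write $u_p=u^0-u^p$, with sections $u^0$ of $\cS'$ over $M\setminus\Sigma$ and $u^p$ over $U_p$. Define $\tilde\alpha=\delta u^0$ on $M\setminus\Sigma$ and $\tilde\alpha=\alpha_p+\delta u^p$ on $U_p$. This is a global analytic form. By \eqref{delta} it has the second and third of the required properties, and it keeps them if we add $\delta u$ for any global section $u$ of $\cS'$. By Nakayama's lemma the first property then holds near the vertices. It remains to achieve that the covariant derivative vanishes nowhere on the edges.

If $\alpha\in\cI\Omega^1$ and $D\alpha\in\cI^2\Omega^2$, then $d\alpha$ and $d\star\alpha=-dD\alpha$ vanish on $K$. So along the edges $\nabla\alpha$ is a section of the rank two bundle $Q$ of trace-free symmetric forms on the normal planes. For $u=(h,\beta)$, the section $Hu=\nabla\delta u$ of $Q$ is the Hessian of $h$, and it depends $\mathcal O$-linearly on $u$.

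Every local analytic section of $Q$ is locally of the form $Hu$. Indeed, take $h\in\cI^2$ with the given Hessian along the edge, and coordinates $(x,y,t)$ in which the edge is $\{x=y=0\}$. Modulo $\cI^2$ we have
\[
\star dh\equiv a\,dy\wedge dt+b\,dt\wedge dx+c\,dx\wedge dy,
\]
with $a,b,c$ linear in $(x,y)$. Since $d\star dh$ vanishes on the edge, $a_x+b_y=0$. So there is a function $q$, quadratic in $(x,y)$, with $q_y=a$ and $q_x=-b$. Then $\beta=q\,dt+(\int_0^xc\,dx)\,dy$ gives $(h,\beta)\in\cS$.

The analytic section $\nabla\tilde\alpha$ of $Q$ is non-zero near the vertices, and every edge reaches a vertex. So its zeros form a closed discrete set $E\subset M$, disjoint from $\Sigma$. By Theorem B there are global sections $u_1,u_2$ of $\cS'$ such that $Hu_1,Hu_2$ form a basis of $Q$ at each point of $E$. The edges have dimension one and $Q$ has rank two. By Sard's theorem there are therefore smooth functions $f_1,f_2$, supported near $E$, for which $\nabla\tilde\alpha+f_1Hu_1+f_2Hu_2$ vanishes nowhere on the edges.

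Near a vertex, \eqref{delta} gives $|Hu_i|\le C|\nabla\tilde\alpha|$. So the non-vanishing persists if we replace $f_1,f_2$ by sufficiently good analytic Whitney approximations. Then $\alpha_1=\tilde\alpha+\delta(f_1u_1+f_2u_2)$ has all three properties. $\square$

\begin{lem}\label{L6}
There is a smooth $1$-form $\alpha_0$ on $M$ which equals $\alpha_1$ near $K$ and satisfies $\alpha_0\wedge d\alpha_0>0$ on $M\setminus K$.
\end{lem}
\pf{Lemma \ref{L6}} Near any point of $K$ we have $|D\alpha_1|\le C|\alpha_1|^2$. So on a neighbourhood of $K$ the form $\alpha_1$ vanishes only on $K$, and
\begin{equation}\label{pos}
\star(\alpha_1\wedge d\alpha_1)\ge\tfrac12|\alpha_1|^2 .
\end{equation}
Choose a smooth form $\alpha'$ on $M$ which equals $\alpha_1$ near $K$ and has only non-degenerate zeros in the connected manifold $M\setminus K$. We remove these zeros without changing $\alpha'$ near $K$. If $M$ is open, we push them to infinity along a locally finite family of disjoint rays which are closed in $M$ and avoid $K$.

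Let $M$ be closed. Near a vertex $p$, the forms $\alpha_p+\kappa(\alpha_1-\alpha_p)$ with $0\le\kappa\le1$ are admissible, so $\alpha_1$ has index $\iota(\alpha_p)$ at $p$. Orient the edges, and take a smooth vector field $\theta$ which is positively tangent to them outside small balls about the vertices. For small $\epsilon$, the only zeros of $\alpha'+\epsilon\theta$ near $K$ lie in these balls. Sum \eqref{index} over the vertices. Each edge contributes opposite signs at its two ends, so by \eqref{sum} the degrees on the boundaries of the balls add up to zero. Since $\chi(M)=0$, the Poincar\'e--Hopf theorem shows that the indices of the zeros of $\alpha'$ in $M\setminus K$ add up to zero. We enclose these zeros in a ball in $M\setminus K$ and remove them by Hopf's theorem.

Now $\ker\alpha'$ is a co-oriented plane field on the oriented manifold $M\setminus K$, and so defines an almost contact structure. By \eqref{pos} it is a positive contact structure near $K$. Apply the $h$-principle on $M\setminus K$, relative to $N\setminus K$ for a small closed neighbourhood $N$ of $K$. The resulting contact structure is positive and co-oriented. It has a defining form $\alpha_0$ which equals $\alpha_1$ near $K$. $\square$

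\begin{lem}\label{L7}
There is an analytic $1$-form $\alpha$ on $M$ whose coefficients generate $\cI$ everywhere and which satisfies $D\alpha\in\cI^2\Omega^2$ and $\alpha\wedge d\alpha>0$ on $M\setminus K$.
\end{lem}
\pf{Lemma \ref{L7}} The set $Z'=Z(\alpha_1)\setminus K$ is closed. Let $\mathcal J$ be the coherent ideal sheaf which is generated by the coefficients of $\alpha_1$ on $M\setminus K$ and equals $\mathcal O$ off $Z'$. The map $\cI\to\mathcal O/\mathcal J$ is surjective. So by Theorem B some global section $f_0$ of $\cI$ equals $1$ on $Z'$. The function $f=(|\alpha_1|^2+f_0^2)^2$ is a section of $\cI^4$ with zero set $K$.

The form $\eta_0=(\alpha_0-\alpha_1)/f$ is smooth on $M$, since it vanishes near $K$. For an analytic $1$-form $\eta$ put
\[
\alpha=\alpha_1+f\eta=\alpha_0+f(\eta-\eta_0).
\]
Near each point of $K$ we have $|f|+|df|\le C|\alpha_1|^3$. By \eqref{pos}, the quotient $(|f|+|df|)/{\star}(\alpha_0\wedge d\alpha_0)$ is therefore locally bounded on all of $M$. Hence $\alpha\wedge d\alpha>0$ off $K$, provided $\eta$ is close enough to $\eta_0$ in the strong $C^1$ topology. In particular $\alpha$ has no zeros off $K$. The remaining properties follow from Lemma \ref{L5} and Nakayama's lemma, because $\alpha-\alpha_1\in\cI^4\Omega^1$. $\square$

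\begin{lem}\label{L8}
There is an analytic metric $g$ on $M$ with $\star_gd\alpha=\alpha$.
\end{lem}
\pf{Lemma \ref{L8}} Let $Y$ be the $g_1$-dual of $\alpha$. By Lemma \ref{L7} and Theorem B there is a global analytic tensor $\Gamma$ such that, in orthonormal frames,
\[
(\curl Y-Y)_i=\sum_{j,k}\Gamma_{ijk}Y_jY_k,\qquad\Gamma_{ijk}=\Gamma_{ikj}.
\]
The tensor
\begin{equation}\label{B}
B_{ij}=\sum_k(\Gamma_{ijk}+\Gamma_{jik}-\Gamma_{kij})Y_k
\end{equation}
is symmetric, vanishes on $K$ and satisfies $(1+B)Y=\curl Y$. For a positive function $c$ put
\[
A=1+B+c\,(|Y|^2-Y\otimes Y),
\]
so that still $AY=\curl Y$. Near $K$ already $1+B$ is positive definite. At a point off $K$ we have $g_1((1+B)Y,Y)=\star(\alpha\wedge d\alpha)>0$, while $|Y|^2-Y\otimes Y$ is positive semidefinite with kernel $\R Y$. So every point has a neighbourhood on which $A$ is positive definite once $c$ exceeds some constant. By Whitney approximation we can choose an analytic $c$ for which $A$ is positive definite on $M$.

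Define $g$ in $g_1$-orthonormal frames by
\begin{equation}\label{g}
(g^{ij})=A/\det A .
\end{equation}
Then $\sqrt{\det g}\,(g^{ij})=A$, which means that $\star_g\beta=\star(A\beta)$ for all $1$-forms $\beta$. In particular $\star_g\alpha=d\alpha$. $\square$

\medskip
The $g$-dual $X$ of $\alpha$ is analytic and satisfies $\curl_gX=X$ and $Z(X)=K$. This completes the proof of Theorem \ref{T1}. $\square$

\medskip
\pf{Corollary \ref{C1}} An analytic curve is a tame graph by the triangulation theorem \cite{Lo1}. It is even because every branch has two halves. (This parity is a special case of a theorem of Sullivan \cite{Su}.)

Conversely, let $G$ be an even tame graph. After a homeomorphism we may assume that the triangulation is smooth \cite{Mo}. Two finite subsets of $S^2$ of equal cardinality are isotopic. So we may also assume that near each vertex $G$ consists, in a chart, of distinct straight segments passing through the vertex. Then $G$ is the union of its isolated points and the image of a proper smooth immersion of a $1$-manifold, which is injective except at these crossings. Approximate the immersion in the strong $C^1$ topology by an analytic one with the same $1$-jets at the preimages of the vertices. The new image is locally a finite union of analytic submanifolds. Together with the isolated points it forms an analytic curve which is ambient homeomorphic to $G$. Now apply Theorem \ref{T1}. $\square$

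\section{Proof of Theorem \ref{T2}}
We combine three known ingredients: complexification of the lowest order term as in \cite{HHN}, the preparation theorem as in \cite{B1}, and the regularity of roots from \cite{PR}.

The Hodge Laplacian of $X$ equals $\curl(\lambda X)$. So in coordinates $|\Delta_gX^i|\le C(|X|+|\nabla X|)$, and by Aronszajn's theorem \cite{Ar} the order $n$ of the zero $p$ is finite. Choose coordinates centred at $p$ with $g_{ij}(p)=\delta_{ij}$. The Taylor term of degree $n$ of $X$ has vanishing Euclidean curl and divergence. It is therefore $\nabla h$, for a real homogeneous harmonic polynomial $h$ of degree $n+1$.

The partial derivatives of $h$ have no common complex factor. Indeed, let an irreducible $q$ divide all of them. Then $q$ divides $h$ by Euler's identity, and differentiating shows that $q^2$ divides $h$. If $q$ is a multiple of a real polynomial, we may take it real and put $Q=q^2$. Otherwise we put $Q=q\bar q$. In both cases $h=Qr$, with $Q\ge0$ and $r$ real of degree less than $n+1$. Since $h$ is orthogonal on $S^2$ to polynomials of lower degree, $\int_{S^2}Qr^2=0$, which is absurd. (This is the argument of Brelot and Choquet \cite{BC}.)

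Consequently the complex zero set of $\nabla h$ is contained in finitely many lines through $0$. Rotate the coordinates to $(x,y,t)$ so that the plane $\{t=0\}$ contains none of these lines. On this plane, two generic real linear combinations of the components of $\nabla h$ are coprime binary forms $F_1,F_2$ of degree $n$. Let $G_1,G_2$ be the same combinations of the components of $X$, and let $\mathcal Q$ be the ring of smooth germs at $p$ modulo $(G_1,G_2)$.

The ideal $(F_1,F_2)$ has codimension $n^2$ in $\R[x,y]$ and contains all forms of degree $2n-1$. By Nakayama's lemma, $d=\dim\mathcal Q/t\mathcal Q\le n^2$. By Malgrange's preparation theorem \cite[Chapter V]{Ma}, lifts of a basis of $\mathcal Q/t\mathcal Q$ generate $\mathcal Q$ over the ring of smooth germs in $t$. Apply the Cayley--Hamilton theorem to multiplication by $s=x+iy$ on $\mathcal Q\otimes\C$. We obtain a polynomial
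\[
P(s,t)=s^d+a_1(t)s^{d-1}+\dots+a_d(t)
\]
with smooth complex coefficients which lies in the ideal generated by $G_1$ and $G_2$. Moreover $P(s,0)=s^d$, since $s$ is nilpotent modulo $t$. Thus $P$ vanishes on $Z(X)$ near $p$.

The roots of a monic polynomial whose coefficients are smooth functions of one real variable can be chosen continuously, and every continuous root is absolutely continuous on compact subintervals \cite{PR}. This gives the functions $s_j$. Since $s_j(0)=0$, the arcs can be taken in an arbitrarily small neighbourhood of $p$. A locally finite cover of $M$ then yields the last statement. $\square$

\begin{exmp}[Closed subsets of a line]\label{E1}
The following is a Beltrami analogue of an example of B\"ar \cite[\S3]{B2}. Let $E\subset\R$ be closed, and let $\psi(t)$ be a smooth function with zero set $E$ and small $C^2$ norm. On the cylinder $\{r<1\}$, where $r^2=x^2+y^2$, put
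\[
Y=\begin{pmatrix}x\cos t-y\sin t\\-x\sin t-y\cos t\\0\end{pmatrix}
+\begin{pmatrix}-\frac12(\psi'x+\psi y)\\ \frac12(\psi x-\psi'y)\\ \psi-\frac14(\psi+\psi'')r^2\end{pmatrix}.
\]
For the Euclidean metric one computes $\curl Y-Y=\big(0,0,\frac14(\psi+\psi'')r^2\big)$. For each $t$, the pair $(Y_1,Y_2)$ is an invertible linear function of $(x,y)$, close to an isometry. Hence $Z(Y)=\{(0,0)\}\times E$. Also, $\curl Y-Y$ is a quadratic expression in $Y$ with small smooth coefficients $\Gamma$.

Define $B$ by \eqref{B}. Then $A=1+B$ is positive definite, and \eqref{g} defines a smooth metric $g$. The $g$-dual of $Y_1dx+Y_2dy+Y_3dt$ satisfies $\curl_gX=X$ and vanishes exactly on $\{(0,0)\}\times E$. So Cantor sets and arcs with free endpoints are zero sets of smooth Beltrami fields. By Corollary \ref{C1}, neither is the zero set of an analytic one.
\end{exmp}

\end{document}
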